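\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tO}{\widetilde O}
\newcommand{\la}{\lambda}

\title{The asymptotic normality of the egalitarian cost\\ of random stable marriages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ men and $n$ women rank each other independently and uniformly at random. Pittel (1992) showed that the smallest total rank of a stable matching is asymptotic to $2n^{3/2}$. We prove that this minimum is asymptotically normal on the scale $n$, and we find the rate of convergence up to a logarithmic factor. In a minimizing matching, the total ranks of the two sides differ by an amount of order $n^{7/6}$, whose limit law is Chernoff's distribution. Both results come from a coupling which identifies the fluctuations around Pittel's law of hyperbola as a Brownian motion.
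\end{abstract}

\section{Introduction}

In a marriage market, each of $n$ men and $n$ women ranks the members of the other side from $1$ (best) to $n$ (worst). A \emph{matching} $M$ gives each man $i$ a different wife $M(i)$. A man and a woman \emph{block} $M$ if they prefer each other to their spouses, and $M$ is \emph{stable} if no pair blocks it. David Gale and Lloyd Shapley \cite{GS} proved that a stable matching always exists.

Let $Q=Q(M)$ be the sum of the ranks that the men give to their wives, and let $R=R(M)$ be the sum of the ranks that the women give to their husbands. For example, take $n=3$ and work modulo 3. Let man $i$ have the list $i,i+1,i+2$, and let woman $j$ have the list $j+1,j+2,j$. The stable matchings are the three shifts $i\mapsto i+k$, and their pairs $(Q,R)$ are $(3,9)$, $(6,6)$ and $(9,3)$.

A stable matching is \emph{egalitarian} if it minimizes $Q+R$. We call the minimum the \emph{egalitarian cost} and denote it by $S_n$. Robert Irving, Paul Leather and Dan Gusfield \cite{ILG} showed how to compute it in polynomial time.

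From now on the $2n$ lists are independent and uniformly random. This model goes back to L.~B.~Wilson \cite{Wil} and Donald Knuth \cite{Knu}. Boris Pittel \cite{Pit92} discovered that it obeys a \emph{law of hyperbola}: for every $\varepsilon>0$, with probability tending to 1, all stable matchings satisfy
\[
|QR/n^3-1|\le n^{-1/4+\varepsilon}.
\]
He also showed that $S_n/n^{3/2}\to2$ in probability. See \cite{Pit19} for a summary and \cite{Kup} for a recent application. Later work has treated unequal sides \cite{AKL,Pit19} and non-uniform preferences \cite{ABZ}.

Fluctuations have been studied by Daniel Ahlberg, Maria Deijfen, Matteo Sfragara and Tiffany Lo \cite{ADS,ADL} in a different model, where both members of a couple assign it the same cost and the stable matching is unique. In the classical model one has to minimize over many strongly dependent stable matchings. To our knowledge, neither the limit law of $S_n$ nor the order of its fluctuations was known. We determine both. Let $\Phi$ be the standard normal distribution function.

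\begin{theorem}\label{thm:clt}
There are constants $c,C>0$ such that, for all large $n$,
\[
c\,n^{-1/6}\ \le\ \sup_{x\in\R}\big|P(S_n\le 2n^{3/2}+xn)-\Phi(x)\big|\ \le\ n^{-1/6}\log^Cn .
\]
\end{theorem}

We can also say how far an egalitarian matching is from treating the two sides equally. Let $B$ be a two-sided standard Brownian motion, and let $\zeta$ be the point at which $u^2+B(u)$ is smallest. The law of $\zeta$ is named after Herman Chernoff \cite{Che}.

\begin{theorem}\label{thm:chernoff}
Let $M$ be an egalitarian matching, with ties broken by any rule. Then $(Q(M)-R(M))/n^{7/6}$ converges in distribution to $2^{4/3}\zeta$.
\end{theorem}

Both theorems follow from a description of all the stable matchings on the middle part of the hyperbola. Let $\Pi_1,\dots,\Pi_n$ be independent Poisson processes of intensity 1 on $(0,\infty)^2$. We call the two coordinates of a point its \emph{time} and its \emph{height}. Let $G_j(\la)$ be the least height of a point of $\Pi_j$ with time at most $\la$, and put
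\[
N(\la)=\sum_{j=1}^nG_j(\la)-\frac n\la .
\]
We write $L=\log n$, and $\tO(f)$ stands for a quantity of absolute value at most $fL^C$ for large $n$. The exponent $C$ may depend on a fixed constant $K>1$ and on the exponents in the hypotheses of a statement, but on nothing else.

\begin{theorem}\label{thm:coupling}
The preference lists can be coupled with $\Pi_1,\dots,\Pi_n$ so that the following hold with probability $1-\tO(n^{-1/2})$.
\begin{itemize}
\item[(a)] Every stable matching with $K^{-1}n^{3/2}\le Q\le Kn^{3/2}$ satisfies
\[
R=\frac{n^3}{Q}+nN(Q/n)+\tO(n^{3/4}).
\]
\item[(b)] Every number in $[K^{-1}n^{3/2},Kn^{3/2}]$ is within $\tO(n)$ of $Q(M)$ for some stable matching $M$.
\end{itemize}
Moreover, the process $\kappa\mapsto N(\kappa\sqrt n)$ on $[K^{-1},K]$ converges in distribution to $\kappa\mapsto B(\kappa^{-2})$.
\end{theorem}

Our method is to condition on how much the spouses like each other. This turns the ranks into sums of independent variables, and the conditional estimates can then be mixed against explicit gamma weights. For one matching, the underlying integral is due to Knuth \cite{Knu} and Pittel \cite{Pit89,Pit92}. Integrals for two matchings and for rotations were studied by Craig Lennon and Pittel \cite{LP} and by Pittel, Larry Shepp and Eugene Veklerov \cite{PSV}. We also use the idea of Knuth, Rajeev Motwani and Pittel \cite{KMP} of letting one woman reject her suitors. The two new steps are a rigidity estimate for nearby stable matchings (Corollary \ref{cor:rigid}) and the coupling itself.

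Section \ref{sec:tools} recalls two standard tools, which we state as Propositions. Section \ref{sec:one} treats a single stable matching, and Section \ref{sec:two} compares two of them. Section \ref{sec:N} describes the process $N$. We prove Theorem \ref{thm:coupling} in Section \ref{sec:coupling} and deduce Theorems \ref{thm:clt} and \ref{thm:chernoff} in Section \ref{sec:main}. The longer calculations are postponed to Section \ref{sec:lemmas}.

\section{Scores and the lattice of stable matchings}\label{sec:tools}

As in \cite{Pit89}, we generate the lists from independent \emph{scores} $X_{ij},Y_{ij}$, uniform on $[0,1]$. Man $i$ orders the women by increasing $X_{ij}$, and woman $j$ orders the men by increasing $Y_{ij}$. For a matching $M$ we put
\[
x_i=X_{i,M(i)},\qquad y_j=Y_{M^{-1}(j),j},\qquad s=\sum_ix_i,\qquad t=\sum_jy_j .
\]
Thus $(i,j)$ blocks $M$ exactly when $X_{ij}<x_i$ and $Y_{ij}<y_j$. For a matching $M'$ we write $x',y',s',t'$, and for $M_1,M_2$ we write $s_1,t_1,s_2,t_2$.

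Write $M\le M'$ if $x_i\le x_i'$ for all $i$. The first part of the next result is due to John Conway (see \cite{Knu}), and the second to Irving and Leather \cite{IL}. Proofs are in \cite[Sections 1.3 and 2.5]{GI}.

\begin{proposition}\label{prop:lattice}
The stable matchings form a lattice under $\le$. For stable matchings, $M\le M'$ holds if and only if $y_j\ge y_j'$ for all $j$. In $M_1\wedge M_2$ every man has the better of his two wives and every woman the worse of her two husbands. In $M_1\vee M_2$ the opposite holds.

If $M'$ covers $M$ in this lattice and $M'(i)\ne M(i)$, then $M'(i)$ is the favorite of man $i$ among the women who prefer him to their husbands in $M$.
\end{proposition}

The least element is the \emph{man-optimal} matching, and the greatest is the \emph{woman-optimal} one. Our second tool is Bernstein's inequality \cite[Corollary 2.11]{BLM}.

\begin{proposition}\label{prop:bernstein}
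Let $Z_1,\dots,Z_k$ be independent, and suppose that $\sum_i\E|Z_i|^p\le\frac12p!\,\nu b^{p-2}$ for all integers $p\ge2$. Then, for $z>0$,
\[
P\Big(\Big|\sum_i(Z_i-\E Z_i)\Big|\ge z\Big)\le2\exp\Big(-\frac{z^2}{2\nu+2bz}\Big).
\]
\end{proposition}

Following \cite{KMP}, we say that an event holds \emph{quite surely} (q.s.) if it fails with probability $O(n^{-A})$ for every $A$. In Proposition \ref{prop:bernstein}, the deviation is q.s.\ at most $L\sqrt\nu+bL^2$.

We call a stable matching \emph{central} if $K^{-1}\sqrt n\le s\le K\sqrt n$. Each statement about central matchings is proved for every $K$, so we may enlarge $K$ a bounded number of times when applying it.

\section{Estimates for a fixed stable matching}\label{sec:one}

We begin with rough bounds, which are versions of estimates in \cite{Wil,Pit89,Pit92}.

\begin{lemma}\label{lem:rough}
The expected number of stable matchings with $s\ge2$ is $O(nL)$. Quite surely, every stable matching has the following properties.
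\begin{itemize}
\item[(a)] $ns/2-nL^2\le Q\le2ns+nL^2$, and the same holds for $R$ and $t$.
\item[(b)] $n/2\le st\le4n$,\quad $\max_ix_i\le4L^2s/n$,\quad and\quad $\max_jy_j\le4L^2t/n$.
\item[(c)] If it is central, then $st=n+\tO(\sqrt n)$.
\item[(d)] If it is man-optimal, then $s\le4L^2$. If it is woman-optimal, then $t\le4L^2$.
\end{itemize}
\end{lemma}

In particular, a central matching has $t$ of order $\sqrt n$, and all its scores $x_i,y_j$ are $\tO(n^{-1/2})$.

Put $\hat X_{ij}=-\log(1-X_{ij})$ and $\hat x_i=-\log(1-x_i)$. The $\hat X_{ij}$ are standard exponential variables. Define
\[
\Lambda_j(M)=\sum_i\min(\hat X_{ij},\hat x_i).
\]
In Section \ref{sec:coupling} this will be the time that woman $j$ has spent waiting for proposals. Conditioning on $x$ and $y$ gives the following.

\begin{lemma}\label{lem:fixed}
Quite surely, every central stable matching satisfies
\[
Q=ns+\tO(n^{3/4}),\qquad R=nt+\tO(n^{3/4}),\qquad \Lambda_j(M)=s+\tO(n^{-1/4})\quad\text{for all }j.
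\]
\end{lemma}

\section{The distribution of pairs of stable matchings}\label{sec:two}

The deviation of a matching from the hyperbola is measured by
\[
D(M)=t-n/s .
\]
We will show that nearby stable matchings have almost the same deviation. This rests on the next lemma.

\begin{lemma}\label{lem:pairs}
Quite surely, the following hold for all stable matchings.
\begin{itemize}
\item[(a)] If $M<M'$ are central and $a$ men have different wives in them, then
\[
t'(s'-s)=a+\tO(\sqrt a)\qquad\text{and}\qquad s(t-t')=a+\tO(\sqrt a).
\]
\item[(b)] If $M'$ is central and covers $M$, then $(s'-s)(t-t')=\tO(1)$.
\item[(c)] If $M_1,M_2$ are central and $M=M_1\wedge M_2$, then $(s_1-s)(t-t_2)=\tO(1)$.
\end{itemize}
\end{lemma}

The meet and join of two central matchings are central for a larger $K$. Indeed, the join has $s\le s_1+s_2$, the meet has $t\le t_1+t_2$, and Lemma \ref{lem:rough}(b) applies.

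\begin{corollary}\label{cor:rigid}
Quite surely, the following hold for all stable matchings.
\begin{itemize}
\item[(a)] If $M'$ is central and covers $M$, then $s'-s=\tO(1)$.
\item[(b)] If $M_1,M_2$ are central and $s_1-s_2=\tO(1)$, then only $\tO(\sqrt n)$ men have different wives in them, and
\[
D(M_1)-D(M_2)=\tO(n^{-1/4}).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Let $M\le M'$ be central and differ for $a$ men. Lemma \ref{lem:rough}(b) gives $s'-s=\tO(a/\sqrt n)$. Conversely, Lemma \ref{lem:pairs}(a) shows that, for a constant $c>0$,
\begin{equation}\label{eq:dichotomy}
\text{either}\quad a=\tO(1)\qquad\text{or}\qquad \min(s'-s,\ t-t')\ge ca/\sqrt n .
\end{equation}
Subtracting the two estimates in that lemma also gives
\begin{equation}\label{eq:product}
s't'-st=\tO(\sqrt a).
\end{equation}

(a) Either $s\ge s'/2$, or Lemma \ref{lem:pairs}(b) gives $t\le t'+1$. Since $st\ge n/2$, in both cases $M$ is central for a larger $K$. Now \eqref{eq:dichotomy} and Lemma \ref{lem:pairs}(b) give $a=\tO(\sqrt n)$. Hence $s'-s=\tO(1)$.

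(b) Let $M=M_1\wedge M_2$, and suppose that $M_k$ differs from $M$ for $a_k$ men. By \eqref{eq:dichotomy} and Lemma \ref{lem:pairs}(c), one of $a_1,a_2$ is $\tO(\sqrt n)$, say $a_1$. Then $s_1-s=\tO(1)$, and so $s_2-s=\tO(1)$. By \eqref{eq:dichotomy}, $a_2=\tO(\sqrt n)$ as well.

Two applications of \eqref{eq:product} give $s_1t_1-s_2t_2=\tO(n^{1/4})$. Finally, by Lemma \ref{lem:rough}(c),
\[
D(M_1)-D(M_2)=\frac{s_1t_1-s_2t_2}{s_1}+(s_2t_2-n)\Big(\frac1{s_1}-\frac1{s_2}\Big)=\tO(n^{-1/4}).\qedhere
\]
\end{proof}

\section{The distribution of the best offers}\label{sec:N}

The variable $G_j(\la)$ will be the best offer received by woman $j$ up to time $\la$. It is exponential with mean $1/\la$, and it is non-increasing in $\la$. We need the process $N$ on two scales. For the finer one, put
\[
W_n(\tau)=n^{1/6}\big(N(\sqrt n+n^{1/6}\tau)-N(\sqrt n)\big).
\]

\begin{lemma}\label{lem:N}
\begin{itemize}
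\item[(a)] The process $N$ has mean zero and independent increments. For $\la<\la'$, the variance of $N(\la)-N(\la')$ is $n(\la^{-2}-\la'^{-2})$.
\item[(b)] Quite surely, for all $\la,\la'\in[K^{-1}\sqrt n,K\sqrt n]$, we have $N(\la)=\tO(1)$ and
\[
N(\la)-N(\la')=\tO\big(n^{-1/2}+n^{-1/4}|\la-\la'|^{1/2}\big).
\]
\item[(c)] The processes $N(\kappa\sqrt n)$, $\kappa>0$, and $W_n(\tau)$, $\tau\in\R$, converge in distribution to $B(\kappa^{-2})$ and $\sqrt2\,B(\tau)$ respectively, for the uniform topology on compact intervals.
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{thm:coupling}}\label{sec:coupling}

The last assertion of the theorem is part of Lemma \ref{lem:N}(c). It remains to construct the coupling and to prove (a) and (b).

\medskip\noindent\emph{Step 1: the coupling.}
We run the proposal algorithm of McVitie and Wilson \cite{MW}, except that woman $n$ rejects everybody. The scores are revealed as they are needed. Each woman has her own Poisson clock, as in the time-change constructions of Thomas Kurtz \cite{Kur}.

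Every man $i$ has a \emph{level} $\ell_i$, and every woman $j$ has a \emph{clock} $\Lambda_j$. All of them start at 0. Take the unengaged man $i$ with the smallest index; there always is one. Raise his level at unit speed, together with the clocks of all the women to whom he has not yet proposed. Stop when the clock of one of these women, say $j$, reaches the time of a point of $\Pi_j$ with height $y<1$. Set $\hat X_{ij}=\ell_i$ and $Y_{ij}=y$, and let $i$ propose to $j$. If $j<n$, she keeps her best suitor so far and rejects the other, if there is one.

Repeat this until some man has been rejected by all the women. For each pair not yet revealed, let $\hat X_{ij}-\ell_i$ be a new standard exponential variable and let $Y_{ij}$ be a new uniform variable.

The resulting scores have the correct law. To see this, run the same algorithm on independent scores. Given the history up to any proposal, the unrevealed differences $\hat X_{ij}-\ell_i$ are independent standard exponentials, and the unrevealed $Y_{ij}$ are independent and uniform. In our construction, the parts of the $\Pi_j$ beyond the current clocks are conditionally independent Poisson processes. So the two histories have the same transition probabilities, and the scores are completed in the same way at the end.

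At all times we have
\begin{equation}\label{eq:clock}
\Lambda_j=\sum_i\min(\hat X_{ij},\ell_i).
\end{equation}
If woman $j$ has had a proposal, then the least $Y$-score among her suitors is $G_j(\Lambda_j)$. We also need the usual optimality property of the algorithm.

\begin{lemma}\label{lem:reject}
Let $M$ be a matching that is not blocked by any pair $(i,j)$ with $j<n$. Then the husband of woman $n$ in $M$ proposes to her during the run, and at that moment $\ell_i\le\hat x_i$ for all $i$.
\end{lemma}

\begin{proof}
Consider the first time that a man $i$ is rejected by $j=M(i)$. This time exists because of the stopping rule. If $j<n$, she holds a man $i'$ whom she prefers to $i$. He has not been rejected by $M(i')$, so he prefers $j$ to $M(i')$, and $(i',j)$ blocks $M$. Hence $j=n$. Up to this moment no man has gone past his wife in $M$.
\end{proof}

\noindent\emph{Step 2: a good event.}
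Let $I$ denote our array of scores. For each man $m$, let $I^m$ be the array obtained by replacing $Y_{mn}$ with $n^{-10}Y_{mn}$. The law of $I^m$ has density at most $n^{10}$ with respect to the law of $I$. So any property that holds q.s.\ for $I$ also holds q.s.\ for all of $I^1,\dots,I^n$ at once.

We work on the event that the following hold.
\begin{itemize}
\item[(i)] The conclusions of Lemmas \ref{lem:rough}, \ref{lem:fixed}, \ref{lem:pairs} and Corollary \ref{cor:rigid} hold for $I$ and for every $I^m$.
\item[(ii)] Lemma \ref{lem:N}(b) holds, and $G_j(\sqrt n/(2K))=\tO(n^{-1/2})$ for all $j$.
\item[(iii)] For every $\la\in[K^{-1}\sqrt n,K\sqrt n]$, among the points of $\Pi_n$ of height below 1, at least one has time in $[\la,\la+L^2]$, and at most $2\la$ have time in $[0,\la+L^2]$.
\item[(iv)] $Y_{in}>n^{-10}$ for all $i$, and $G_n(2K\sqrt n)>16L^4/n$.
\end{itemize}
The first three hold q.s. The last fails with probability $\tO(n^{-1/2})$.

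By Lemma \ref{lem:rough}(b) and (d), the woman-optimal matching of $I$ has $y_n\le16L^4/n$. By Lemma \ref{lem:reject}, woman $n$ receives a proposal with this score. So (iv) shows that her clock passes $2K\sqrt n$ before the run ends.

\medskip\noindent\emph{Step 3: a stable matching of a modified market.}
Fix $\la\in[K^{-1}\sqrt n,K\sqrt n]$. By (iii), some man $m$ proposes to woman $n$ at a moment when $\Lambda_n\in[\la,\la+L^2]$. A woman $j$ with no proposal by then would have $\Lambda_j=\sum_i\ell_i\ge\Lambda_n$ and $G_j(\Lambda_j)\ge1$, contradicting (ii). So all the women $j<n$ are engaged. Adding the couple $(m,n)$ gives a matching $M'$.

No pair with $j<n$ blocks $M'$, since a woman's fianc\'e only improves during the run. In $I^m$, man $m$ is the first choice of woman $n$, by (iv). Thus $M'$ is stable for $I^m$. We compute $x',y',s',t'$ in $I^m$. Since $\ell_i=\hat x_i'$ for all $i$, equation \eqref{eq:clock} says that $\Lambda_j=\Lambda_j(M')$.

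We check that $M'$ is central. A man who has not proposed to woman $n$ contributes $\hat x_i'\ge x_i'$ to $\Lambda_n$. There are at most $2\la$ other men, so $s'\le\Lambda_n+2\la\le4\la$. Lemma \ref{lem:rough}(b) then gives $x_i'\le1/2$ for all $i$. Hence $\la\le\Lambda_n\le\sum_i\hat x_i'\le2s'$.

Lemma \ref{lem:fixed} now shows that all the clocks lie in $[s'-\epsilon,s'+\epsilon]$, where $\epsilon=\tO(n^{-1/4})$. In particular, $s'=\la+\tO(1)$. We have $y_j'=G_j(\Lambda_j)$ for $j<n$, and $y_n'\le n^{-10}$. Since each $G_j$ is non-increasing,
\[
\sum_{j<n}G_j(s'+\epsilon)\ \le\ t'\ \le\ \sum_{j<n}G_j(s'-\epsilon)+n^{-10}.
\]
By (ii), both sides equal $n/s'+N(\la)+\tO(n^{-1/4})$. Therefore
\begin{equation}\label{eq:modified}
s'=\la+\tO(1),\qquad D(M')=N(\la)+\tO(n^{-1/4}).
\end{equation}

\noindent\emph{Step 4: returning to the original market.}
By Lemma \ref{lem:rough}(d), $M'$ is not the man-optimal matching of $I^m$. So it covers some stable matching $M$ of $I^m$.

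The matching $M$ does not contain the couple $(m,n)$, because otherwise Lemma \ref{lem:reject} would give $M'\le M$. Hence $M$ has the same scores $x,y$ in $I$ as in $I^m$. Passing from $I^m$ to $I$ only increases $Y_{mn}$, and this creates no blocking pair. Thus $M$ is stable for $I$.

Apply both parts of Corollary \ref{cor:rigid} in $I^m$, and use \eqref{eq:modified}. We have shown that, for every $\la\in[K^{-1}\sqrt n,K\sqrt n]$, the original market has a stable matching $M$ with
\begin{equation}\label{eq:original}
s=\la+\tO(1),\qquad D(M)=N(\la)+\tO(n^{-1/4}).
\end{equation}
By Lemma \ref{lem:fixed}, $Q(M)=n\la+\tO(n)$. This proves (b).

\medskip\noindent\emph{Step 5: all stable matchings.}
Let $M_1$ be any central stable matching of $I$. Take $\la=s_1$ in \eqref{eq:original}, and apply Corollary \ref{cor:rigid}(b) to $M_1$ and $M$. We obtain
\[
t_1=n/s_1+N(s_1)+\tO(n^{-1/4}).
\]
By Lemma \ref{lem:fixed}, we may replace $s_1$ and $t_1$ by $Q(M_1)/n$ and $R(M_1)/n$, with errors $\tO(n^{-1/4})$. By Lemma \ref{lem:N}(b), this changes the right-hand side by $\tO(n^{-1/4})$. Multiplying by $n$ gives the formula in (a).

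Finally, Lemma \ref{lem:rough}(a) shows that every matching considered in (a) is central for a larger $K$. This proves Theorem \ref{thm:coupling}.\qed

\section{Proofs of Theorems \ref{thm:clt} and \ref{thm:chernoff}}\label{sec:main}

Take $K=30$. We work on the event that Theorem \ref{thm:coupling}(a) and (b), Lemma \ref{lem:rough} and Lemma \ref{lem:N}(b) all hold. It has probability $1-\tO(n^{-1/2})$.

Theorem \ref{thm:coupling} supplies a stable matching with $Q+R\le3n^{3/2}$. By Lemma \ref{lem:rough}(a), an egalitarian matching therefore has $s,t\le7\sqrt n$. Then $s\ge\sqrt n/14$, and so $Q\ge n^{3/2}/30$. Thus Theorem \ref{thm:coupling}(a) applies to every egalitarian matching.

For a stable matching in the range of that theorem, define its \emph{position} $\tau$ by
\[
Q=n^{3/2}+n^{7/6}\tau .
\]
Part (a) can be rewritten as
\begin{equation}\label{eq:cost}
\frac{Q+R-2n^{3/2}}n=A_n+n^{-1/6}\,\Psi_n(\tau)+\tO(n^{-1/4}),
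\end{equation}
where
\[
A_n=N(\sqrt n),\qquad \Psi_n(\tau)=\frac{\tau^2}{1+n^{-1/3}\tau}+W_n(\tau).
\]
Part (b) says that the positions are $\tO(n^{-1/6})$-dense in their range. In this range the denominator lies in $[K^{-1},K]$, and Lemma \ref{lem:N}(b) gives
\begin{equation}\label{eq:modulus}
W_n(\tau)-W_n(\tau')=\tO\big(n^{-1/3}+|\tau-\tau'|^{1/2}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Put $A_n'=(S_n-2n^{3/2})/n$. By \eqref{eq:modulus}, $\Psi_n\ge-\tO(1)$ on the whole range. This bounds $A_n'$ from below. A stable matching with position $\tO(n^{-1/6})$ bounds it from above. So \eqref{eq:cost} gives
\begin{equation}\label{eq:sandwich}
A_n-\tO(n^{-1/6})\ \le\ A_n'\ \le\ A_n+\tO(n^{-1/4}).
\end{equation}
The variable $A_n$ is a standardized sum of $n$ independent exponentials. By the Berry--Esseen theorem, its distribution function is within $O(n^{-1/2})$ of $\Phi$. Together with \eqref{eq:sandwich}, this proves the upper bound.

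For the lower bound, use a stable matching with position $1+\tO(n^{-1/6})$. If $W_n(1)\le-3$, it shows that $A_n'\le A_n-n^{-1/6}$. By Lemma \ref{lem:N}(c), the probability that $W_n(1)\le-3$ has a positive limit. Since $A_n$ is tight, there is a constant $C'$ such that, with probability bounded away from 0, we have both $A_n'\le A_n-n^{-1/6}$ and $|A_n|\le C'$. Combining this with the right-hand inequality in \eqref{eq:sandwich}, we get
\[
c'n^{-1/6}\le\E\arctan A_n-\E\arctan A_n'
=\int_\R\frac{P(A_n'\le x)-P(A_n\le x)}{1+x^2}\,dx
\]
for some $c'>0$ and all large $n$. The integral is at most $\pi\sup_x|P(A_n'\le x)-\Phi(x)|+O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chernoff}]
Let $\tau_n$ be the position of the egalitarian matching. By \eqref{eq:cost}, \eqref{eq:modulus} and the density of the positions, for every fixed $T$ we have
\begin{equation}\label{eq:nearmin}
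\Psi_n(\tau_n)\le\inf_{|\tau|\le T}\Psi_n(\tau)+o(1).
\end{equation}
In particular $\Psi_n(\tau_n)\le o(1)$.

By Lemma \ref{lem:N}(a), $W_n$ has independent centered increments, and its variance is $O(|\tau|)$ on the whole range. By Kolmogorov's maximal inequality, the probability that $|W_n(\tau)|\ge\tau^2/(2K)$ for some $\tau$ in the range with $2^k\le|\tau|\le2^{k+1}$ is $O(8^{-k})$. Since $\Psi_n(\tau)\ge\tau^2/K-|W_n(\tau)|$, summing over $k$ shows that $\tau_n$ is tight.

By Lemma \ref{lem:N}(c), $\Psi_n$ converges in distribution on compact intervals to $\tau^2+\sqrt2B(\tau)$. This limit is continuous, tends to $\infty$ with $|\tau|$, and almost surely has a unique minimizer \cite[Lemma 2.6]{KP}. Together with tightness and \eqref{eq:nearmin}, this implies that $\tau_n$ converges in distribution to that minimizer (see \cite[Theorem 2.7]{KP}). By Brownian scaling, the minimizer has the law of $2^{1/3}\zeta$. Finally, \eqref{eq:sandwich} gives
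\[
Q-R=2Q-S_n=2n^{7/6}\tau_n+\tO(n).\qedhere
\]
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Given $X_{ij}$, the rank of $j$ on the list of $i$ is $1+\mathrm{Bin}(n-1,X_{ij})$. By Proposition \ref{prop:bernstein}, q.s.\ it lies between $nX_{ij}/2-L^2$ and $2nX_{ij}+L^2$ for all $i,j$. Summing over the couples of a matching gives (a).

The expected number of matchings with both $s<2$ and $t<2$ is at most $n!\,(2^n/n!)^2$. So q.s.\ there are none.

Given $x$ and $y$, the identity matching is stable with probability
\[
\prod_{i\ne j}(1-x_iy_j)\le\prod_je^{-z_j},\qquad\text{where}\quad z_j=(s-x_j)y_j .
\]
Suppose that $s\ge2$, and change variables from $y$ to $z$. The Jacobian is $\prod_j(s-x_j)^{-1}\le e^2s^{-n}$. Integrating over the $x$ with a given sum $s$ contributes at most $s^{n-1}/(n-1)!$. Hence the expected number of stable matchings with $s\ge2$ and with $z$ in a given set $\mathcal Z$ is at most
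\[
e^2n\int_2^n\frac{ds}s\cdot P\big((\mathcal E_1,\dots,\mathcal E_n)\in\mathcal Z\big),
\]
where the $\mathcal E_j$ are independent standard exponentials. This proves the first assertion of the lemma.

It also shows that q.s.\ every stable matching with $s\ge2$ has $\max_jz_j\le L^2$ and $|\sum_jz_j-n|\le2L\sqrt n$. Since $(s-1)y_j\le z_j\le sy_j$, we get
\[
\max_jy_j\le2L^2/s,\qquad st\ge n-2L\sqrt n,\qquad (s-1)t\le n+2L\sqrt n .
\]
The first of these bounds is trivial when $s<2$. The same statements hold with the two sides exchanged, and (b) and (c) follow.

For the man-optimal matching, $Q$ is the number of proposals in the usual proposal algorithm. This number is stochastically at most the time needed to collect $n$ coupons \cite{Wil}, which is q.s.\ at most $nL^2$. So (d) follows from (a) and symmetry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Condition on the stability of a given matching $M$, and on values $x,y$ that are central and satisfy Lemma \ref{lem:rough}(b) and (c). The expected number of central stable matchings is $O(nL)$. So it is enough to prove that the conclusions hold q.s.\ under this conditioning, uniformly in $x$ and $y$.

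For $j\ne M(i)$, the points $(X_{ij},Y_{ij})$ are now independent. Each is uniform on the unit square with $[0,x_i)\times[0,y_j)$ removed. On $[0,x_i)$, the density of $X_{ij}$ is therefore the constant
\[
\rho_{ij}=\frac{1-y_j}{1-x_iy_j}=1-y_j+\tO(1/n).
\]
Thus $Q-n$ is a sum of independent indicators with means $x_i\rho_{ij}$, and
\[
\E Q=n+ns-st+\tO(\sqrt n)=ns+\tO(\sqrt n).
\]
Proposition \ref{prop:bernstein}, with $\nu=O(n^{3/2})$ and $b=1$, gives the estimate for $Q$. The estimate for $R$ is symmetric.

Next write $\Lambda_j(M)=\sum_i(\hat x_i-d_i)$, where $d_i=\max(\hat x_i-\hat X_{ij},0)$. If $M(i)=j$, then $d_i=0$. Otherwise
\[
\E d_i=\rho_{ij}\int_0^{\hat x_i}(\hat x_i-r)e^{-r}\,dr=\rho_{ij}(\hat x_i-x_i).
\]
Since $\hat x_i-x_i=\tO(1/n)$, it follows that $\E\Lambda_j(M)=s+\tO(n^{-1/2})$. The $d_i$ are independent and bounded by some $b=\tO(n^{-1/2})$, and $d_i\ne0$ with probability at most $x_i$. So Proposition \ref{prop:bernstein} applies with $\nu=b^2s=\tO(n^{-1/2})$, and it gives the last estimate.
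\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
We bound the expected number of pairs $M<M'$ of stable matchings that give a violation. In (c) we take $M'=M_1\vee M_2$. We may count only pairs in which both matchings satisfy Lemma \ref{lem:rough}(b). In all three cases $M'$ is central, and in (a) and (c) so is $M$.

Fix $M$ and $M'$, differing for $a\ge1$ men and hence for $a$ women. Put
\[
\xi_i=x_i'-x_i,\qquad \eta_j=y_j-y_j',\qquad \Delta s=s'-s,\qquad \Delta t=t-t' .
\]
The scores of the $n+a$ couples in $M\cup M'$ are parametrized, with Jacobian 1, by $x$, $y'$, the $a$ positive numbers $\xi_i$ and the $a$ positive numbers $\eta_j$. Condition on these scores.

For any other pair $(i,j)$, stability of both matchings forbids the point $(X_{ij},Y_{ij})$ to lie in
\[
[0,x_i)\times[0,y_j)\ \cup\ [0,x_i')\times[0,y_j') .
\]
This region has area $b_{ij}=x_iy_j+\xi_iy_j'$. Summing over all $n^2$ pairs gives
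\[
\sum_{i,j}b_{ij}=u+v+w,\qquad\text{where}\quad u=st',\quad v=s\,\Delta t,\quad w=t'\Delta s .
\]
We have $b_{ij}\le x_i'y_j$, and Lemma \ref{lem:rough}(b) gives
\begin{equation}\label{eq:diagonal}
\sum_{(i,j)\in M\cup M'}x_i'y_j\le32L^4s't/n .
\end{equation}
If both matchings are central, this is $O(L^4)$. They are then both stable with conditional probability at most $\exp(O(L^4)-u-v-w)$.

For a given $a$, there are at most $n!\binom na a!=n!^2/(n-a)!$ choices of $(M,M')$. Integrating out everything except $s,t',\Delta s,\Delta t$ leads to the measure
\[
\frac{n!^2}{(n-a)!}\cdot\frac{(st')^{n-1}}{(n-1)!^2}\cdot\frac{(\Delta s\,\Delta t)^{a-1}}{(a-1)!^2}\;e^{-u-v-w}\,ds\,dt'\,d\Delta s\,d\Delta t .
\]
Change variables to $(s,u,v,w)$. The Jacobian is $1/(su)$, and $\Delta s\,\Delta t=vw/u$. With the gamma densities $\gamma_k(z)=z^{k-1}e^{-z}/(k-1)!$, the measure becomes
\begin{equation}\label{eq:gamma}
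\frac{n^2}{su}\;\gamma_{n-a+1}(u)\,\gamma_a(v)\,\gamma_a(w)\,ds\,du\,dv\,dw .
\end{equation}
In all three cases $1/2\le s\le n$ and $u\ge1$, because $t\le n$, $st\ge n/2$, and $t'$ has order $\sqrt n$. So on our region the total mass of \eqref{eq:gamma} is at most a fixed power of $n$.

(a) By Proposition \ref{prop:bernstein}, the density $\gamma_a$ has mass at most $2e^{-L^5/3}$ outside the interval $a\pm L^5\sqrt a$. Sum over $a$. The expected number of pairs with $v$ or $w$ outside this interval is at most $\exp(O(L^4)-L^5/3)$.

(b) By the second part of Proposition \ref{prop:lattice}, the whole rectangle $[0,x_i')\times[0,y_j)$ is now forbidden. These rectangles have total area
\[
s't=u+v+w+\Delta s\,\Delta t .
\]
Since $u+v+w\le st+s't'\le8n$, the right-hand side of \eqref{eq:diagonal} is at most $O(L^4)+\Delta s\,\Delta t/2$. So the conditional probability is at most
\[
\exp\big(O(L^4)-u-v-w-\Delta s\,\Delta t/2\big).
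\]
By \eqref{eq:gamma}, the expected number of covering pairs with $\Delta s\,\Delta t>L^5$ is at most $\exp(O(L^4)-L^5/2)$.

(c) Let $J_k$ be the set of men whose wives in $M_k$ and $M$ differ, and let $a_k=|J_k|$. We may assume that $a_1,a_2\ge1$. The sets $J_1,J_2$ are disjoint, and $M_k$ is obtained from $M$ by permuting the wives of the men in $J_k$. The matching $M'$ is obtained by applying both permutations. For given $a_1,a_2$, with $a=a_1+a_2$, the number of triples $(M,M_1,M_2)$ is at most
\[
n!\cdot\frac{n!}{a_1!\,a_2!\,(n-a)!}\cdot a_1!\,a_2!=\frac{n!^2}{(n-a)!},
\]
as before.

Let $i\in J_1$ and $j\in M(J_2)$. Then $(i,j)\notin M\cup M'$, and the stability of $M_1$ forbids the whole rectangle $[0,x_i')\times[0,y_j)$. Its area is $b_{ij}+\xi_i\eta_j$. So our bound on the conditional probability gains the factor
\[
\exp\Big(-\sum_{i\in J_1}\xi_i\sum_{j\in M(J_2)}\eta_j\Big)=\exp\big(-(s_1-s)(t-t_2)\big).
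\]
Use \eqref{eq:gamma} and sum over $a_1,a_2$. The expected number of triples with $(s_1-s)(t-t_2)>L^5$ is at most $\exp(O(L^4)-L^5)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Fix $\la'$. Condition on $G_j(\la')=g$ and on the points of $\Pi_j$ with time greater than $\la'$. The point of height $g$ has a uniform time in $(0,\la')$, and the other points with time below $\la'$ form a Poisson process above height $g$. So the conditional law of the path $(G_j(\la)-g)_{\la\le\la'}$ does not depend on the conditioning. Hence $G_j$ has independent increments.

The same description shows that, for $\la<\la'$, the increment $G_j(\la)-G_j(\la')$ has the law of $\beta\mathcal E/\la$. Here $\mathcal E$ is a standard exponential, and $\beta$ is an independent Bernoulli variable with mean $\delta=1-\la/\la'$. The variance of $\beta\mathcal E$ is $2\delta-\delta^2=1-(\la/\la')^2$. This gives (a).

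We have $\E(\beta\mathcal E)^p=\delta\,p!$. By Proposition \ref{prop:bernstein}, with $\nu=2n\delta$ and $b=1$, q.s.
\[
N(\la)-N(\la')=\la^{-1}\,\tO\big(1+\sqrt{n\delta}\big).
\]
Similarly, q.s.\ $N(\la)=\tO(\sqrt n/\la)$. A union bound proves (b) on a grid of mesh $1/n$. It extends to all $\la,\la'$ because $N(\la)+n/\la$ is monotone, while $n/\la$ changes by $O(1/n)$ between neighboring grid points.

In (c), the variances converge to the stated limits by (a). Each fixed nontrivial increment is a sum of $n$ independent terms as above, with $n\delta\to\infty$. Its Lyapunov ratio is $O((n\delta)^{-1/2})$, so the finite-dimensional distributions converge.

On a compact interval, the variance of an increment is at most a constant times its length. Since adjacent increments are independent, the moment criterion of \cite[Theorem 13.5]{Bil} holds. This gives convergence in the Skorokhod topology. The limits are continuous, so the convergence also holds in the uniform topology.
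\end{proof}

\end{document}
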